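\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Constant-Power Cooling Codes\\ with Efficient Encoding and Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,t,w)$-constant-power cooling (CPC) code sends each message by switching exactly $w$ of $n$ wires, none of which is among the $t$ hottest. For $n=qw$ and $t=q-1$, where $q\ge 2w-2$ is a prime power, Chee, Etzion, Kiah, Vardy and Wei gave efficient codes of size $q^{w-1}$. The largest possible size is $\binom{n-1}{w-1}$.

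We attain this size exactly, for all $q$ and $w$. For each fixed $w$, encoding takes $O(n)$ arithmetic operations and decoding takes $O(1)$. A second construction attains the same size in time polynomial in $n$, uniformly in $w$, whenever $q\ge w^5$. For all $q\ge 2w-2$, polynomial time suffices for a $1-o(1)$ fraction of the optimum. Finally, for fixed $w$, we give efficient codes of asymptotically optimal size for all $t\le(1-\varepsilon)n$.
\end{abstract}

\section{Introduction}

A wire of an on-chip bus consumes energy and heats up whenever it changes state. Chee, Etzion, Kiah and Vardy~\cite{CEKV} proposed to control both effects by coding. A transmission is described by the set of wires that change state, and two requirements are imposed:
\begin{enumerate}[(A)]
\item this set misses the $t$ hottest wires, which only the sender knows;
\item this set has at most $w$ elements.
\end{enumerate}

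\begin{definition}[\cite{CEKV,CEKVW}]
An \emph{$(n,t,w)$-low-power cooling (LPC) code} of size $M$ consists of $M$ pairwise disjoint families, called \emph{codesets}, of subsets of an $n$-set. Each of these subsets, called \emph{codewords}, has at most $w$ elements. For every $t$-subset $S$, every codeset must have a codeword disjoint from $S$. If all codewords have exactly $w$ elements, the code is a \emph{constant-power cooling (CPC) code}.
\end{definition}

The central case is $n=qw$ and $t=q-1$. Here an optimal CPC code has size $\binom{n-1}{w-1}$, and it is the same thing as a partition of all $w$-subsets into perfect matchings. Such partitions exist by Baranyai's theorem~\cite{Bar}, but the proof builds the whole partition at once and gives no efficient encoder or decoder. The main result of Chee, Etzion, Kiah, Vardy and Wei~\cite{CEKVW} is an efficient code of size $q^{w-1}$. As $q$ grows, this is below the optimum by a factor tending to $w^w/w!\approx e^w/\sqrt{2\pi w}$.

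We show that this loss can be removed. Our contributions are the following.
\begin{enumerate}[(I)]
\item For all $q$ and $w$, we construct a $(qw,q-1,w)$-CPC code of the optimal size $\binom{n-1}{w-1}$. Encoding takes $w^{O(w)}n$ operations and decoding takes $w^{O(w)}$ operations (Theorem~\ref{thm:local}). In particular, a Baranyai partition can be listed in linear time for every fixed $w$.

\item For $q\ge w^5$, we attain the optimal size with encoding and decoding in time $n^{O(1)}$, where the constants do not depend on $w$ (Theorem~\ref{thm:exact}).

\item In time $n^{O(1)}$ we attain a fraction $1-\exp(-\Omega(n^{1/30}))$ of the optimum for every $q\ge 2w-2$, and a fraction $2^{-o(w)}$ with no condition on $q$ (Corollary~\ref{cor:poly}).

\item For fixed $w$ and all $t\le(1-\varepsilon)n$, we construct efficient CPC codes whose size is within a factor $1-\varepsilon$ of that of the largest LPC code (Theorem~\ref{thm:allt}).
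\end{enumerate}

Two cases are left open. We do not obtain the exact optimum in polynomial time when $w$ is unbounded and $q<w^5$, and for general $t$ our codes are only asymptotically optimal. Also, the constants in our running times are large, so the smaller codes of~\cite{CEKVW} remain faster.

Section~\ref{sec:known} fixes the notation and reviews bounds and earlier constructions. Section~\ref{sec:local} proves (I) by splitting the problem into small flow problems that interact only locally. Section~\ref{sec:linear} replaces the flows by linear algebra for almost all codewords. Section~\ref{sec:absorb} inserts the remaining codewords and proves (II) and (III). Section~\ref{sec:allt} treats other values of $t$.

\section{Upper Bounds and Known Results}\label{sec:known}

We write $[n]=\{1,\dots,n\}$. An encoder receives a message in $[M]$ and the set $S$ of hot wires. A decoder receives the list of wires in a codeword. An \emph{operation} is an arithmetic operation, comparison or memory access on integers of $O(w\log n)$ bits. \emph{Polynomial time} means $n^{O(1)}$ with absolute constants. Every choice in our constructions is made by a fixed deterministic rule, so the encoder and the decoder make the same choices.

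\subsection{Set Systems}

Until Section~\ref{sec:allt} we have $n=qw$ with $q,w\ge2$, and the wires are the points of $\Z_n$. A \emph{block} is a $w$-subset of $\Z_n$. A \emph{parallel class} is a partition of $\Z_n$ into $q$ blocks.

For $0\le i<q$, the \emph{group} $X_i$ is the residue class of $i$ modulo $q$. Its point $i+qh$ has \emph{position} $h\in\Z_w$. The \emph{profile} of a block $A$ is the vector $a$ with $a_i=|A\cap X_i|$, $i\in\Z_q$. We also view $a$ as a multiset of $w$ elements of $\Z_q$, so that $A+r$ has profile $a+r$.

A profile is \emph{simple} if it is a set, and \emph{aperiodic} if its $q$ shifts are distinct. It is a \emph{leader} if, written as a sorted list, it is lexicographically least among its shifts. A leader contains $0$. Hence the leader and the least period of a profile are found by comparing at most $w$ shifts.

A set of $q-1$ wires misses some block of each parallel class. Thus pairwise disjoint parallel classes form an $(n,q-1,w)$-CPC code. We name each class by its block through $0$. If all blocks are used, the class containing $\{0<x_1<\dots<x_{w-1}\}$ carries the message
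\begin{equation}\label{eq:rank}
1+\sum_{i=1}^{w-1}\binom{x_i-1}{i}.
\end{equation}
This standard enumerative code~\cite{Cov} is evaluated in $O(w^2)$ operations and inverted by binary search in $O(w^2\log n)$ operations. Encoding and decoding therefore both reduce to finding the class of a given block.

\subsection{Upper Bounds}

The Tur\'an number $T(n,n-t,w)$ is the least size of a family of $w$-subsets of $[n]$ in which every $t$-subset is missed by some member. Clearly it is at least $t+1$. Every codeset of a CPC code is such a family, which gives the following bound.

\begin{proposition}[\cite{CEKVW}]\label{prop:upper}
The size $M$ of an $(n,t,w)$-CPC code satisfies
\[
M\le \frac{\binom nw}{T(n,n-t,w)}\le\frac{1}{t+1}\binom nw .
\]
For $n=qw$ and $t=q-1$, the right-hand side is $\binom{n-1}{w-1}$.
\end{proposition}

\subsection{Some Known Constructions}

The use of Baranyai's theorem for cooling codes goes back to~\cite{CEKV}. The efficient construction that we improve is the following.

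\begin{proposition}[\cite{CEKVW}]\label{prop:old}
For a prime power $q\ge2w-2$, there is a $(qw,q-1,w)$-CPC code of size $q^{w-1}$ whose encoder and decoder use $O(n)$ and $O(w^3)$ multiplications in $\F_q$, respectively.
\end{proposition}

Explicit Baranyai partitions are classical for $w=2$ and $w=3$. Chee, Etzion, Kiah, Vardy and Wang~\cite{Quad} point out that no linear-time method is known in general, and they give recursive constructions for $w=4$. They also sort blocks by their intersection sizes with a fixed partition of the points. Their partition has two or four large parts, whereas ours has $q$ small ones.

Bourneuf et al.~\cite{BFHRS} list the efficient computation of Baranyai partitions as an open problem. Theorem~\ref{thm:exact} provides such a computation for $q\ge w^5$, but not for bounded $q$. Later papers on cooling codes~\cite{LJ,ZZ,LTZ,TH} concentrate on the maximum size of codes that also correct errors.

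\section{An Efficient Construction for Optimal CPC Codes}\label{sec:local}

The $q$ shifts of any profile together ask for exactly $w$ points from each group. This suggests partitioning the blocks with these $q$ profiles on their own, one group at a time.

\subsection{CPC Codes Based on Cyclic Shifts}

Within one group we use the flow argument from the proof of Baranyai's theorem~\cite{Bar,BS}, in the following form.

\begin{lemma}\label{lem:flow}
Let each element $s$ of a finite set $\Omega$ have a demand $b(s)\in\{0,\dots,w\}$. Let $\Omega$ be partitioned into \emph{rows}, and also into \emph{types}. Suppose that each row has total demand $w$, and that each type has a constant demand $b$ and a size divisible by $\binom wb$.

Then, in time polynomial in $w$ and $|\Omega|$, one can give each $s$ a $b(s)$-subset of $[w]$ so that the sets in each row partition $[w]$, and in each type all $b$-subsets occur equally often.
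\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. View the elements of $\Omega$ as the edges of a bipartite multigraph between rows and types. The weights $b(s)/w\in[0,1]$ sum to $1$ at a row, and to $\lambda\binom{w-1}{b-1}$ at a type of size $\lambda\binom wb$. By the integral flow theorem, we can find a set of edges with exactly these degrees.

Give the point $w$ to these edges and reduce their demands by one. Each row now has total demand $w-1$. Each type splits into $\lambda\binom{w-1}{b-1}$ chosen elements of demand $b-1$ and $\lambda\binom{w-1}{b}$ other elements of demand $b$. Apply the induction hypothesis with these parts as the types.
\end{proof}

Let $a$ be a leader with least period $d$, and put $g=q/d$. Each shift of $a$ is the profile of $\mu=\prod_i\binom{w}{a_i}\le w^w$ blocks. Every $\mu a_i/w$ is an integer, and $\sum_{i<d}a_i=w/g$. Hence $m=\mu/g$ is an integer.

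\begin{construction}\label{con:flow}
Do the following for each leader $a$.
\begin{itemize}
\item Create an empty \emph{slot} for each $(c,r)\in[m]\times\Z_q$.
\item Process the groups in some order. At $X_i$, consider the slots $(c,r)$ with $a_{i-r}>0$, and give them demand $a_{i-r}$. Slots with the same $c$ form a row. Slots with the same $r\bmod d$ and the same current content form a type. Add points of $X_i$ to these slots by Lemma~\ref{lem:flow}.
\item For $c\in[m]$, let $\mathcal P_{a,c}$ consist of the final contents of the slots $(c,r)$, $r\in\Z_q$.
\end{itemize}
\end{construction}

\begin{theorem}\label{thm:partition}
For any order of the groups, the families $\mathcal P_{a,c}$ are parallel classes that contain every block exactly once.
\end{theorem}

\begin{proof}
Fix $a$ and a residue $r$ modulo $d$. There are $gm=\mu$ slots with this residue. We claim that, at every stage, each set consisting of $a_{i-r}$ points from every processed group $X_i$ is the content of exactly
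\[
\prod_{i\text{ unprocessed}}\binom{w}{a_{i-r}}
\]
of these slots.

The claim holds at the start. If it holds before $X_i$ is processed, then the types satisfy the divisibility condition of Lemma~\ref{lem:flow}. Each row has total demand $\sum_r a_{i-r}=w$. So the lemma applies, and its conclusion preserves the claim.

At the end, each block with profile $a+r$ occurs once. The slots with a given $c$ partition every group, so they form a parallel class.
\end{proof}

\subsection{Encoding and Decoding Schemes}

We now choose an order in which each step depends on only a few earlier steps. The colouring below uses Linial's colour reduction~\cite{Lin}.

\begin{theorem}\label{thm:local}
For all $q$ and $w$ there is a $(qw,q-1,w)$-CPC code of the optimal size $\binom{n-1}{w-1}$ with encoding in $w^{O(w)}n$ operations and decoding in $w^{O(w)}$ operations.
\end{theorem}

\begin{proof}
Fix a leader with support $D$, and put $\Delta=(D-D)\setminus\{0\}$, so that $|\Delta|<w^2$. Call $i$ and $i'$ \emph{neighbours} if $i-i'\in\Delta$. Slot $(c,r)$ meets only the groups indexed by $D+r$. Therefore the step at $i$ uses only the outcomes of earlier steps at neighbours of $i$.
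\begin{enumerate}
\item \emph{The order.} Let $\delta_1,\delta_2,\dots$ be the elements of $\Delta$ in $[1,q/2]$. For $0\le i<q$, put $\chi_l(i)=2$ if $i\ge q-\delta_l$, and $\chi_l(i)=\lfloor i/\delta_l\rfloor\bmod2$ otherwise. Then $\chi_l(i)\ne\chi_l(i+\delta_l)$ for all $i\in\Z_q$.

Take a prime $p$ with $w^4<p\le2w^4$, and let $f_i(z)=\sum_l\chi_l(i)z^{l-1}\in\F_p[z]$. Neighbours have distinct polynomials of degree less than $w^2$. So there is a least $z_i\in\F_p$ at which $f_i$ differs from the polynomials of all neighbours of $i$. The \emph{colour} $(z_i,f_i(z_i))$ is computed in $w^{O(1)}$ operations, and neighbours have different colours. Process the groups in increasing order of colour.

\item \emph{Locality.} Colours decrease strictly along a chain of dependencies, so such a chain has fewer than $p^2$ links. The outcome at $i$ thus depends only on steps at indices $i+\sum_{x\in D}c_xx$ with integers $|c_x|\le p^2$. There are at most $(2p^2+1)^w=w^{O(w)}$ such indices, and each step involves at most $w^{w+1}$ slots. Hence the outcome at any group, and the final content of any slot, can be computed in $w^{O(w)}$ operations.

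\item \emph{The algorithms.} The profile of a given block determines $a$ and $r\bmod d$. Examine the $\mu\le w^w$ possible slots to find its slot $(c,r)$.

The decoder computes the outcome at $X_0$, finds the block of $\mathcal P_{a,c}$ through $0$, and evaluates~\eqref{eq:rank}. The encoder inverts~\eqref{eq:rank}, locates the slot of the resulting block, and computes the $q$ blocks of its class. It sends one that misses $S$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
For $(n,t,w)=(96,15,6)$, an example considered in~\cite{CEKVW}, Proposition~\ref{prop:old} gives $2^{20}$ messages. Theorem~\ref{thm:local} gives $\binom{95}{5}=57\,940\,519$ messages, more than $55$ times as many.
\end{example}

\section{CPC Codes with Polynomial Complexity}\label{sec:linear}

In this section we remove the factor $w^{O(w)}$ for most profiles. Throughout, $w\ge w_0$, where $w_0$ is a sufficiently large absolute constant.

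A profile $a$ is \emph{sparse} if at least $0.55w$ of its entries equal $1$ and $\sum_i\binom{a_i}{3}\le w/10$. It is \emph{good} if it is sparse and aperiodic, and \emph{bad} otherwise. A block is good or bad according to its profile.

\subsection{Cells and Rings}

Write $w=p_1\cdots p_L$ with primes $p_1\le\dots\le p_L$, and put $m_j=qp_1\cdots p_{j-1}$. A \emph{$j$-cell} is a residue class modulo $m_j$. Thus the $1$-cells are the groups and the $(L+1)$-cells are the points. For $j\le L$, a $j$-cell $C$ splits into $p_j$ cells of the next level, called its \emph{children}.

Let $\theta_C$ be the permutation that adds $m_j$ to the points of $C$ and fixes all other points. It permutes the children cyclically, and we index them by $\F_{p_j}$ in this order. Let $\Gamma_j$ be generated by the $\theta_C$ for the cells of levels $j,\dots,L$. Put $\Gamma=\Gamma_1$, and note that $\Gamma_{L+1}$ is trivial.

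The \emph{shape} of a set $B$ at a point records whether the point lies in $B$. Its shape at a larger cell $C$ is the least cyclic shift of the list of its shapes at the children of $C$. By downward induction on $j$, two sets lie in the same $\Gamma_j$-orbit exactly when they have the same shape at every $j$-cell.

Call $C$ \emph{active} for $B$ if the list of shapes at its children is not constant. As $p_j$ is prime, the least cyclic shift then starts at a unique index in $\F_{p_j}$, the \emph{phase} of $B$ at $C$. Applying $\theta_C$ adds $1$ to this phase. Consequently:
\begin{itemize}
\item the $\Gamma_{j+1}$-orbits inside $\Gamma_jB$ correspond bijectively to the vectors of phases at the active $j$-cells;
\item the number of active $j$-cells is invariant under $\Gamma$ and under translations.
\end{itemize}
Shapes and phases are computable in polynomial time.

A \emph{$j$-ring} consists of one point from each child of some $j$-cell. A parallel class is \emph{$j$-ready} if it is given together with pairwise disjoint rings of levels $j,\dots,L-1$ that have two properties. First, each ring point is the only point of its block in its group. Second, for $j\le l<L$, every block has at least $\log_2w$ points on the $l$-rings.

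\begin{lemma}\label{lem:pack}
If $A$ has a sparse profile, then a $1$-ready parallel class $(B_r)_{r\in\Z_q}$ with $B_r\in\Gamma(A+r)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
A set $P\subseteq\Z_w$ has a translate disjoint from $U\subseteq\Z_w$ whenever $|P||U|<w$. We use this to place sets one after another, with $U$ the union of those already placed.

For $j=L-1,\dots,1$, place $\lceil(\log_2w)/p_j\rceil$ translates of $\{hp_1\cdots p_{j-1}:0\le h<p_j\}$. We have $p_{L-1}\le w^{1/2}$, $p_{L-2}\le w^{1/3}$ and $L\le\log_2w$. So these sets have at most $2\sqrt w$ points in total, and all but the first have size at most $w^{1/3}$. Hence they can be placed. In every group, they are the position sets of rings.

Next, place translates $P_i$ of the position sets of the $A\cap X_i$ with $a_i\ge2$, in nonincreasing order of size. For a set of size $b\ge3$, we have $b=O(w^{1/3})$ and
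\[
b|U|\le\sum_{a_i\ge3}a_i^2+2b\sqrt w\le9\sum_i\binom{a_i}{3}+O(w^{5/6})<w .
\]
For a set of size $2$, we have $2|U|\le0.9w+4\sqrt w<w$.

Finally, distribute the positions outside these $P_i$, including all ring positions, as singletons $P_i$ among the indices with $a_i=1$. The $P_i$ now partition $\Z_w$. Let $B_r$ occupy the positions $P_i$ in $X_{i+r}$, for all $i$ with $a_i>0$. These blocks form a parallel class, and $B_r\in\Gamma(A+r)$. Each block uses every position once, so the class is $1$-ready.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $k\ge1$, and let $U_1,\dots,U_h$ be proper subspaces of $\F_p^k$ with $\sum_i|U_i|\le p^k$. A vector outside their union can be found in time polynomial in $h$, $k$ and $p$.
\end{lemma}

\begin{proof}
The hypotheses give $\sum_i|U_i\setminus\{0\}|<|\F_p^k\setminus\{0\}|$. Fix the coordinates one at a time so that this inequality stays true among the vectors with the chosen prefix. The counts are obtained by Gaussian elimination. The final vector is nonzero and lies in no $U_i$.
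\end{proof}

\subsection{CPC Codes Based on Linear Maps}

Fix a block $A$ with a sparse profile, and let $k_j$ be its number of active $j$-cells. The greedy choice of vectors below is the one used for linear network codes by Jaggi et al.~\cite{Jag}. The rings are what allows it to work over small fields.

\begin{construction}\label{con:linear}
The input is $x=(x_1,\dots,x_L)\in I=\prod_j\F_{p_j}^{k_j}$. Start with the class of Lemma~\ref{lem:pack}. For $j=1,\dots,L$, modify the current $j$-ready class as follows.
\begin{itemize}
\item Call the $j$-cells and the given $j$-rings \emph{registers}. At each of its active $j$-cells $C$, a block \emph{reads} one register. This is the $j$-ring through its point in $C$ if there is one, and $C$ itself otherwise.
\item Give each register $R$ a vector $g_R\in\F_{p_j}^{k_j}$, treating cells before rings. Choose $g_R$ so that, for each block that reads $R$, it is outside the span of the vectors already given to that block's registers.
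\item Permute the points of each $j$-ring $R\subseteq C$ cyclically by $(g_R-g_C)\cdot x_j$ steps, in the order of the children. Then apply $\theta_C^{\,g_C\cdot x_j}$ for every $j$-cell $C$, with exponents in $\{0,\dots,p_j-1\}$. Replace the class and the remaining rings by their images.
\end{itemize}
Denote the final class by $(B_r(x))_{r\in\Z_q}$.
\end{construction}

\begin{theorem}\label{thm:linear}
For each $r$, the map $x\mapsto B_r(x)$ is a bijection from $I$ onto $\Gamma(A+r)$. It can be computed and inverted in polynomial time.
\end{theorem}

\begin{proof}
Consider stage $j$, and write $p=p_j$ and $k=k_j$.
\begin{enumerate}
\item \emph{The vectors exist.} A ring is read by $p$ blocks, and an $L$-cell by at most $p$ blocks. For these registers, at most $p$ proper subspaces must be avoided. For $j<L$, a $j$-cell is read by at most $w$ blocks. Each of them still has at least $\log_2w$ rings without a vector, so each span has at most $p^k/w$ elements. Lemma~\ref{lem:avoid} applies in all cases. Thus the $k$ vectors read by any block form a basis.

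\item \emph{The new class is $(j+1)$-ready.} We have applied a permutation of $\Z_n$ that preserves each group. A ring of level greater than $j$ lies in one $j$-cell and misses all $j$-rings. It is therefore only translated.

\item \emph{Each block determines $x_j$.} In a $j$-cell, a block is either translated or consists of a single point. So it stays in its $\Gamma_j$-orbit. Its phase at an active cell increases by $g_R\cdot x_j$, where $R$ is the register it reads there. By step 1, as $x_j$ varies, the block visits each $\Gamma_{j+1}$-orbit in its $\Gamma_j$-orbit exactly once.
\end{enumerate}
Later stages preserve the $\Gamma_{j+1}$-orbit, and bijectivity follows by induction on $j$. To invert the map, suppose that $x_1,\dots,x_{j-1}$ are known. They determine the current class and the vectors $g_R$. The phases of the given block then yield $x_j$ through a nonsingular linear system.
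\end{proof}

If $A$ has a simple profile $D$, then $\Gamma(A+r)$ consists of all $w^w$ blocks with profile $D+r$. We use this case twice in Section~\ref{sec:absorb}.

\begin{corollary}\label{cor:good}
For each good leader $a$, the blocks whose profiles are shifts of $a$ can be partitioned into parallel classes so that the class of a given block is computable in polynomial time.
\end{corollary}

\begin{proof}
In each $\Gamma$-orbit with profile $a$, choose a representative $A$ computed from its shapes. Since $a$ is aperiodic, the orbits $\Gamma(A+r)$, over all these $A$ and all $r\in\Z_q$, partition the blocks in question. Apply Theorem~\ref{thm:linear} to each $A$.
\end{proof}

\begin{theorem}\label{thm:near}
If $w\ge w_0$ and $q\ge2w-2$, then the good blocks form a $(qw,q-1,w)$-CPC code of size at least $(1-e^{-\Omega(w^{1/5})})\binom{n-1}{w-1}$, with encoding and decoding in polynomial time.
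\end{theorem}

\begin{proof}
Take a uniformly random block. Suppose that a function of the block changes by at most $c$ when one point is replaced. By Azuma's inequality, it deviates from its mean by $\lambda$ or more with probability at most $2\exp(-\lambda^2/(2wc^2))$.
\begin{enumerate}
\item The number of entries $a_i=1$ has mean at least $w(1-1/(q-1))^{w-1}\ge0.6w$, and we may take $c=2$. It is below $0.55w$ with probability $e^{-\Omega(w)}$.

\item Put $h=\lceil w^{1/5}\rceil$. Some $a_i$ exceeds $h$ with probability at most $\binom{w}{h+1}q^{-h}\le w/(h+1)!$. The sum $\sum_i\binom{\min(a_i,h)}{3}$ has mean at most $\binom w3q^{-2}\le w/24$, and we may take $c=h^2$. Hence $\sum_i\binom{a_i}{3}>w/10$ with probability $e^{-\Omega(w^{1/5})}$.

\item For a common divisor $g\ge2$ of $q$ and $w$, the number of blocks whose profile has period $q/g$ is at most $\binom{n/g}{w/g}w^{w-w/g}\le(eqw)^{w/2}$. Since $\binom nw\ge(e(q-1))^w/(ew)$, the profile is periodic with probability $e^{-\Omega(w)}$.
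\end{enumerate}
The size bound now follows from Corollary~\ref{cor:good}.

It remains to number the good blocks through $0$. For enumerative coding~\cite{Cov}, it suffices to count the good blocks whose characteristic vectors have a given prefix. For each $d\mid q$, count the blocks with this prefix and a sparse profile satisfying $a+d=a$. This is done by dynamic programming over $a_0,\dots,a_{d-1}$, recording the number of points, the number of entries equal to $1$, and $\sum\binom{a_i}{3}$. M\"obius inversion then gives the aperiodic count.
\end{proof}

\section{Optimal CPC Codes with Polynomial Complexity}\label{sec:absorb}

We now insert the bad blocks, in the spirit of the absorbing method~\cite{RRS}. Each bad leader receives a private supply of simple profiles, and their blocks are partitioned together with its own. A decoder must be able to recognise the owner of such a profile, so the owner is written into the profile.

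Until Theorem~\ref{thm:exact}, we assume that $q\ge w^5$ and $w>w_1$, where $w_1\ge w_0+8$ is a sufficiently large absolute constant.

\subsection{Reserved Profiles}

A \emph{label} is a pair $u=(a,\iota)$, where $a$ is a bad leader and $\iota\in[3]$. An element $y\in\Z_q$ is \emph{far} from $E\subseteq\Z_q$ if its cyclic distance from $E$ exceeds $w$. Put $J=\lfloor(q-2)/(w-1)\rfloor$, and note that $J\ge q/w+w^3-2$.

\begin{lemma}\label{lem:tag}
For each label $u$ there are pairwise disjoint $(w-1)$-subsets $E_{u,0},\dots,E_{u,J-1}$ of $\Z_q$ with the following property. A set of the form
\begin{equation}\label{eq:tag}
(E_{u,j}\cup\{y\})+r,\qquad y\text{ far from }E_{u,j},\quad r\in\Z_q,
\end{equation}
determines $(u,j,y,r)$. Such sets can be constructed, recognised and decoded in polynomial time.
\end{lemma}

\begin{proof}
We first count the labels. A profile with more than $w-20$ nonzero entries is sparse. The other profiles are specified by a support and a composition of $w$. Their number is
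\[
\sum_{i\ge20}\binom{q}{w-i}\binom{w-1}{i}\le\frac{q^w}{w!}\sum_{i\ge20}\frac{(w^2/q)^i}{i!}\le\frac{q^{w-12}}{w!}.
\]
A periodic profile is specified by its number of periods and a list of at most $w/2$ elements. This gives at most $wq^{w/2}\le q^{w-12}/w!$ descriptions. Numbering all these descriptions gives an injection of the labels into the first $6q^{w-12}/w!$ integers, computable and invertible in polynomial time.

Put $k=w-8$, and let $\sigma\in\Z_J$ be a most frequent sum of a $k$-subset of $\Z_J$. Consider the pairs $(D,x)$, where $D$ is a $k$-subset of $\Z_J$ with sum $\sigma$ and $x\in[k^k]$. Since $J-k\ge q/w$, their number is at least
\[
\frac{k^k}{J}\binom Jk\ge\frac{(k(J-k))^k}{w!\,q}\ge\frac{e^{-8}q^{w-9}}{w!}\ge\frac{6q^{w-12}}{w!}.
\]
They can be counted and numbered by dynamic programming. So each label $u$ receives its own pair $(D,x)$.

Apply Theorem~\ref{thm:linear} with $(J,k)$ in place of $(q,w)$, to the simple profile $D$. It gives a parallel class $(B_j(x))_{0\le j<J}$. Identify position $h$ of group $i$ with the integer $7J+1+ki+h$. The $J$ groups then become consecutive intervals of length $k$, ending at $(w-1)J\le q-2$. Define
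\[
E_{u,j}=\{3j,3j+1,3j+2\}\cup\{3J+4j,\dots,3J+4j+3\}\cup B_j(x).
\]
These sets are pairwise disjoint and have size $w-1$.

The block $B_j(x)$ has at most one point in each interval. So a set~\eqref{eq:tag} has exactly two maximal runs of three or more consecutive elements, and their lengths are $3$ and $4$. The difference of their starting points is $3J+j$. This gives $j$, and then $r$.

Undo the shift and delete the two runs, leaving $B_j(x)\cup\{y\}$. If some element lies outside the $J$ intervals, it is $y$. Otherwise the elements lie in $k+1$ distinct intervals. The sum of their indices minus $\sigma+kj$, modulo $J$, is the index of the interval of $y$. Finally, $B_j(x)$ has profile $D+j$, and it determines $x$ by Theorem~\ref{thm:linear}. An arbitrary set is tested by decoding it and checking the result.
\end{proof}

\begin{lemma}\label{lem:frame}
Fix a label $u=(a,\iota)$, write $E_j=E_{u,j}$, and let $\ell$ be the integer with $w\le\ell<2w$ and $\ell\equiv q-1\pmod w$. In polynomial time one can find $q$ sets of the form~\eqref{eq:tag} with label $u$, none a shift of another,
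\[
D_0,D_1,\dots,D_\ell\qquad\text{and}\qquad E_j\cup\{y_{j,l}\}\quad(j\in K,\ l\in\Z_w),
\]
and a shift $D_i'$ of $D_i$ for each $i\in[\ell]$, such that the following hold.
\begin{enumerate}[(i)]
\item The profiles $a,D_1,\dots,D_\ell$ have pairwise disjoint supports. Let $\Sigma$ be their multiset sum.
\item The multiset sum of $D_0,D'_1,\dots,D'_\ell$ is also $\Sigma$. Each of these sets has at most one element that also lies in another of them.
\item The sets $E_j$, $j\in K$, miss $\Sigma$. The multiset $\Sigma$ together with all the $y_{j,l}$ consists of exactly $w$ copies of $Y=\Z_q\setminus\bigcup_{j\in K}E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has three steps.
\begin{enumerate}
\item Write $a=\{\alpha_1,\dots,\alpha_w\}$ as a multiset, and $E_0=\{e_1,\dots,e_{w-1}\}$. For $x,z\in\Z_q$, define
\[
\gamma_i=e_i+x\quad(i<w),\qquad \gamma_w=\sum_{i\le w}\alpha_i-\sum_{i<w}\gamma_i,\qquad s_1=z,\qquad s_{i+1}=s_i+\alpha_i-\gamma_i .
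\]
Then $s_{w+1}=s_1$. Put $D_0=\{\gamma_1,\dots,\gamma_w\}$ and, for $i\in[w]$,
\[
D_i=(E_1+s_i)\cup\{\gamma_i\},\qquad D_i'=D_i+\alpha_i-\gamma_i=(E_1+s_{i+1})\cup\{\alpha_i\}.
\]
We choose $x$ and $z$ so that:
\begin{itemize}
\item the support of $a$ and the sets $E_0+x$, $\{\gamma_w\}$, $E_1+s_1,\dots,E_1+s_w$ are pairwise disjoint;
\item $\gamma_w$ is far from $E_0+x$, and each $\gamma_i$ is far from $E_1+s_i$;
\item the $w$ differences $\gamma_i-s_i$ are distinct.
\end{itemize}
These conditions exclude at most $\binom{w^2+w}{2}+O(w^3)<w^4$ linear congruences in $(x,z)$. The coefficient vector is $(0,0)$ for $\alpha_i$, $(1,0)$ for $\gamma_i$ with $i<w$, $(1-w,0)$ for $\gamma_w$, and $(1-i,1)$ for $s_i$. So each excluded congruence has a nonzero coefficient of absolute value at most $w$, and hence at most $wq$ solutions. Fewer than $w^5q\le q^2$ pairs are excluded, and a search finds a suitable one. Properties (i) and (ii) hold for the sets defined so far.

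\item For $i=w+1,\dots,\ell$ in turn, let $D_i=D_i'=E_j\cup\{y\}$. Here $j\ge2$ is a new index, $y$ is far from $E_j$, and $D_i$ misses $a,D_1,\dots,D_{i-1}$. Such choices exist because at most $2w^2$ elements are ever used and the $E_j$ are disjoint.

At least $J-2w^2-2\ge q/w$ indices $j\ge2$ have $E_j$ disjoint from $\Sigma$. Let $K$ consist of $(q-1-\ell)/w$ of them.

\item No multiplicity in $\Sigma$ exceeds $w$. Removing $\Sigma$ from $w$ copies of $Y$ leaves
\[
w\bigl(q-(w-1)|K|\bigr)-w(\ell+1)=w|K|
\]
elements. Assign them to the pairs $(j,l)$ as the values $y_{j,l}$. This gives (iii).

Call a pair \emph{wrong} if its value is not far from $E_j$, or is also the value of another pair with the same $j$. Suppose that $(j,l)$ is wrong and has value $y$. Choose a pair $(j',l')$, with value $y'$, such that $y'$ is far from $E_j$ and is not a value used by $j$, while $y$ is far from $E_{j'}$ and is not a value used by $j'$. Each value occurs at most $w$ times and the $E_j$ are disjoint. So only $O(w^3)$ of the $q-1-\ell$ pairs are excluded. Exchanging $y$ and $y'$ reduces the number of wrong pairs. Repeat until none is left.
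\end{enumerate}
The $q$ sets now have the form~\eqref{eq:tag} with distinct pairs $(j,y)$. By Lemma~\ref{lem:tag}, none is a shift of another.
\end{proof}

Call all shifts of these $q$ sets \emph{reserved for $u$}. By Lemma~\ref{lem:tag}, no profile is reserved for two labels, and reserved profiles are aperiodic. Being simple, they are good.

\subsection{Inserting the Bad Blocks}

A block is \emph{primitive} if its $n$ translates are distinct. The stabiliser of a block has some order $h$ dividing $w$, so it lies in $q\Z_n$. Hence $h$ divides every entry of the profile. In particular, good blocks are primitive.

Represent each translation orbit of primitive bad blocks by its least member $A$ that contains $0$ and has a leader $a$ as its profile. This block is determined by $a$ and the positions of its other $w-1$ points. Put $\Xi=(\Z_w\setminus\{0\})^{w-1}$. Since $w^{w-1}<3|\Xi|$, a change of radix gives each orbit its own \emph{address} $(u,\xi)$, with $u=(a,\iota)$ and $\xi\in\Xi$. A pair $(u,\xi)$ with $\xi\in\Z_w^{w-1}$ is \emph{occupied} if it is an address. In polynomial time one can test this and recover $A$.

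A \emph{rotation} is a translation by a multiple of $q$. The blocks with a given simple profile form $w^{w-1}$ rotation orbits of size $w$. To number them by $\Z_w^{w-1}$, rotate the point in one distinguished group to position $0$ and list the other positions.

For the shifts of $D_0$ we adjust this numbering. Fix $\gamma\in D_0$. Apply Theorem~\ref{thm:linear}, with $w-1$ in place of $w$, to the profile $D_0\setminus\{\gamma\}$ and the points of nonzero position. To the $r$-th block of each resulting class, add the point of position $0$ in $X_{\gamma+r}$. This gives parallel classes $\mathcal Q(\xi)$ of $\Z_n$, which we index by $\xi\in\Xi$.

With $X_{\gamma+r}$ as the distinguished group, the $r$-th blocks of these classes represent exactly the rotation orbits numbered by $\Xi$. Permute those numbers so that, for every $r$, the $r$-th block of $\mathcal Q(\xi)$ lies in orbit $\xi$ of the profile $D_0+r$.

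\begin{construction}\label{con:absorb}
Do the following for each label $u$, each $\xi\in\Z_w^{w-1}$ and each $0\le r<q$.
\begin{itemize}
\item Select $\ell+1$ blocks. If $(u,\xi)$ is the address of $A$, select $A+r$ and a block from orbit $\xi$ of each of $D_1+r,\dots,D_\ell+r$. If $(u,\xi)$ is not occupied, select a block from orbit $\xi$ of each of $D_0+r,D_1'+r,\dots,D'_\ell+r$. By Lemma~\ref{lem:frame}(i) and (ii), we can make the selected blocks pairwise disjoint.

\item By Lemma~\ref{lem:frame}(iii), the uncovered points in the groups indexed by $Y+r$ can be listed as $z_{j,l}$, where $j\in K$, $l\in\Z_w$, and $z_{j,l}$ lies in the group indexed by $y_{j,l}+r$.

\item Let $F_{j,l}$ be the $(w-1)$-set with positions $\xi+(l,\dots,l)$ in the groups indexed by $E_j+r$.

\item For each $h\in\Z_w$, form a codeset from the selected blocks translated by $qh$ and the blocks $F_{j,l}\cup\{z_{j,l}+qh\}$.
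\end{itemize}
In addition, for each occupied $(u,\xi)$, take the $w$ rotations of $\mathcal Q(\xi)$ as codesets.
\end{construction}

\begin{theorem}\label{thm:exact}
For all $w$ and all $q\ge w^5$, there is a $(qw,q-1,w)$-CPC code of the optimal size $\binom{n-1}{w-1}$ with encoding and decoding in polynomial time.
\end{theorem}

\begin{proof}
In the first three steps we assume $w>w_1$ and partition the primitive blocks.
\begin{enumerate}
\item \emph{The codesets of Construction~\ref{con:absorb} are parallel classes.} The selected blocks and the points $z_{j,l}$ partition the groups indexed by $Y+r$. They still do so after a rotation. For each $j\in K$, the sets $F_{j,l}$ partition the groups indexed by $E_j+r$. The rotations of $\mathcal Q(\xi)$ are parallel classes as well.

\item \emph{They contain every primitive bad block, and every block with a reserved profile, exactly once.} There are four kinds of blocks.
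\begin{itemize}
\item The translates of a representative $A$ are the $n$ distinct blocks $A+r+qh$. Each is used once, at the address of $A$.
\item For a block with profile $(E_j\cup\{y_{j,l}\})+r$, the positions on $E_j+r$ determine $\xi$. The last point then determines $h$.
\item Fix $i\in[\ell]$ and $\xi$. As $r$ varies, both $D_i+r$ and $D_i'+r$ run once through the shifts of $D_i$. So orbit $\xi$ of each shift is used once, whether or not $(u,\xi)$ is occupied.
\item Orbit $\xi$ of $D_0+r$ is used among the selected blocks if $(u,\xi)$ is not occupied. Otherwise it is used by the rotations of $\mathcal Q(\xi)$.
\end{itemize}
No other blocks occur. The good blocks with unreserved profiles are partitioned by Corollary~\ref{cor:good}.

\item \emph{The class of a given primitive block is computable in polynomial time.} For a bad block, compute its address. For a good block, try to decode its profile by Lemma~\ref{lem:tag}. If this gives a label, compute the sets of Lemma~\ref{lem:frame} and check whether the profile is reserved. If it is not reserved, use Corollary~\ref{cor:good}. In the other cases, step 2 shows how to find $(u,\xi,r,h)$, and these determine the class.

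\item \emph{All blocks.} Now let $w$ be arbitrary. The blocks with a stabiliser of order $w/w'$ are the preimages of the primitive $w'$-subsets under reduction $\Z_n\to\Z_{qw'}$. Preimages of parallel classes are parallel classes.

Put $w^*=\gcd(w,w_1!)$. The blocks with $w'\mid w^*$ are the preimages of all $w^*$-subsets of $\Z_{qw^*}$. As $w^*$ is bounded, Theorem~\ref{thm:local} handles them in polynomial time; for $w^*=1$ they form a single class. Every other divisor $w'$ of $w$ exceeds $w_1$ and satisfies $q\ge(w')^5$. So steps 1--3 apply to it.
\end{enumerate}
All blocks are now partitioned into parallel classes, and~\eqref{eq:rank} gives the encoder and the decoder.
\end{proof}

\begin{corollary}\label{cor:poly}
There are $(qw,q-1,w)$-CPC codes, with encoding and decoding in polynomial time, whose size as $n\to\infty$ is at least
\begin{enumerate}[(i)]
\item $\bigl(1-e^{-\Omega(n^{1/30})}\bigr)\binom{n-1}{w-1}$ for all $q\ge2w-2$;
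\item $2^{-o(w)}\binom{n-1}{w-1}$ for all $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $q\ge w^5$, use Theorem~\ref{thm:exact}. Otherwise $w>n^{1/6}$, and Theorem~\ref{thm:near} applies.

(ii) Put $k=\lfloor\log n/\log\log n\rfloor$. Theorem~\ref{thm:local} takes polynomial time for weights up to $k$, so assume that $w>k$. Write $w=k_1+\dots+k_h$ with $h=\lceil w/k\rceil$ and $1\le k_i\le k$. Split the wires into segments of sizes $qk_i$.

A message selects a class $(B_{i,r})_{r\in\Z_q}$ of Theorem~\ref{thm:local} on each segment, and offsets $r_1=0$ and $r_2,\dots,r_h\in\Z_q$. Its codeset is $\{\bigcup_iB_{i,r+r_i}:r\in\Z_q\}$. Decoding each segment recovers the message. The size is $q^{-1}\prod_i\binom{qk_i}{k_i}$.

With $\beta=q^q/(q-1)^{q-1}$, the standard entropy estimates give $\beta^m/\sqrt{8m}\le\binom{qm}{m}\le\beta^m$. The size is therefore at least $(8k)^{-h/2}\binom{n-1}{w-1}$.
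\end{proof}

\section{CPC Codes for Other Values of $t$}\label{sec:allt}

In this section $w\ge2$ is fixed and $n$ is arbitrary. For $t$ linear in $n$, the recursive construction of~\cite{CEKVW} gives codes of the right order $n^{w-1}$. We combine its use of polynomials with a hypergraph packing to obtain the right leading constant.

For a system $H$ of $w$-subsets on $v(H)$ points, let $|H|$ be its number of blocks. Let $\tau(H)$ be the least size of a set that meets all its blocks. A codeset must satisfy $\tau\ge t+1$. For $0<\alpha<1$, define
\[
f(\alpha)=\inf\{|H|/v(H):\tau(H)\ge\alpha\,v(H)\}.
\]

\begin{lemma}\label{lem:f}
The function $f$ is positive and continuous on $(0,1)$, and $T(n,n-t,w)\ge nf((t+1)/n)$.
\end{lemma}

\begin{proof}
Complete systems show that $f$ is finite, and $|H|\ge\tau(H)$ gives $f(\alpha)\ge\alpha$. Taking the disjoint union of $v(H_2)$ copies of $H_1$ and $v(H_1)$ copies of $H_2$ shows that $f$ is midpoint convex. It is also monotone, and hence continuous. The last claim follows from the definition of $f$.
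\end{proof}

We use the following theorem of Frankl and F\"uredi~\cite{FF}: for every fixed nonempty system $H$ of $w$-subsets, there are $(1-o(1))\binom Nw/|H|$ copies of $H$ on subsets of $[N]$, no two sharing a block, as $N\to\infty$.

\begin{construction}\label{con:lift}
Let $v=v(H)$ divide $N$. Let $\mathcal H$ be a family of copies of $H$ on $v$-subsets of $[N]$, no two sharing a block. Let $Q>N$ be a prime with $NQ\le n$, and identify $NQ$ of the wires with $[N]\times\F_Q$.
\begin{itemize}
\item To each pair $(\pi,G)$, where $\pi$ is a permutation of $[N]$ and $G\in\mathcal H$, attach the point set of $\pi(G)$. Every $v$-subset arises equally often. By Theorem~\ref{thm:partition}, split these pairs into $N!\,|\mathcal H|v/N$ \emph{factors}, each with point sets that partition $[N]$.

\item Number the polynomials over $\F_Q$ of degree less than $w$ with constant term $0$ by their coefficients. By division with remainder, obtain distinct such polynomials $g_{y,\pi}$ for all $\pi$ and all $1\le y\le\lfloor Q^{w-1}/N!\rfloor$.

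\item For each $y$ and each factor $\Phi$, form the codeset consisting of the sets
\[
\{(i,g_{y,\pi}(i)+c):i\in B\},\qquad(\pi,G)\in\Phi,\quad B\in\pi(G),\quad c\in\F_Q .
\]
\end{itemize}
\end{construction}

\begin{theorem}\label{thm:allt}
Fix $w\ge2$ and $0<\varepsilon<1$. For all sufficiently large $n$ and all $t\le(1-\varepsilon)n$, there is an $(n,t,w)$-CPC code of size
\[
M\ge(1-\varepsilon)\frac{\binom nw}{T(n,n-t,w)},
\]
and no $(n,t,w)$-LPC code has size greater than $M/(1-\varepsilon)$. After a polynomial-time computation of $O(1)$ constants, encoding takes $O(n)$ operations and decoding takes $O(1)$ operations.
\end{theorem}

\begin{proof}
Put $s=t+1$ and $\eta=\varepsilon/4$.

Suppose first that $s\le\eta n/w$. Use Theorem~\ref{thm:local} with $q=\lfloor n/w\rfloor$. Cut each class, by the slot index $r$, into $\lfloor q/s\rfloor$ codesets of $s$ blocks. The size is at least $(1-\eta-o(1))\binom nw/s$, and the complexities are as claimed. In any LPC code, a codeset without the empty word has at least $s$ codewords. So every LPC code has size at most $1+\sum_{i\le w}\binom ni/s=(1+o(1))\binom nw/s$. As $T(n,n-t,w)\ge s$, both bounds follow.

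Now let $\alpha=s/n\in[\eta/w,1-\varepsilon/2]$.
\begin{enumerate}
\item \emph{The parameters.} By Lemma~\ref{lem:f} and compactness, there are $\delta>0$ and a finite list of systems such that, for each $\alpha$ in this interval, some $H$ in the list satisfies
\[
\tau(H)\ge(\alpha+\delta)v(H),\qquad |H|\le(1+\eta)f(\alpha)v(H).
\]
For each $H$ in the list, use~\cite{FF} to fix $N$ and $\mathcal H$ with $v(H)\mid N$ and $|\mathcal H|\ge(1-\eta)N^w/(w!\,|H|)$. Let $Q$ be the largest prime up to $n/N$, so that $NQ=(1-o(1))n$. Apply Construction~\ref{con:lift}.

\item \emph{Cooling and encoding.} Each codeset is a union of $NQ/v$ copies of $H$ on disjoint point sets. Hence it has $\tau\ge(\alpha+\delta)NQ\ge s$. The encoder lists its $O(n)$ codewords and sends one that misses $S$.

\item \emph{Disjointness and decoding.} Interpolation through the $w$ points of a codeword gives $g_{y,\pi}+c$, and hence $y$ and $\pi$. The first coordinates form the set $B$, which belongs to $\pi(G)$ for only one $G\in\mathcal H$. A table of constant size then gives $\Phi$. So the codesets are disjoint. With $Q$ and the interpolation matrices stored, decoding takes $O(1)$ operations.

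\item \emph{The size.} For large $n$,
\[
M=\Bigl\lfloor\frac{Q^{w-1}}{N!}\Bigr\rfloor\frac{N!\,|\mathcal H|v}{N}\ge(1-3\eta)\frac{\binom nw}{nf(\alpha)} .
\]
Together with Lemma~\ref{lem:f}, this gives the first bound.

In any LPC code, only $O(n^{w-3/2})$ codesets contain the empty word or more than $\sqrt n$ words of weight less than $w$. In every other codeset, the words of weight $w$ have $\tau\ge s-\sqrt n$. Their number is therefore at least $nf(\alpha-n^{-1/2})=(1-o(1))nf(\alpha)$. Thus the code has size at most $(1+o(1))\binom nw/(nf(\alpha))$, which gives the second bound.\qedhere
\end{enumerate}
\end{proof}

\end{document}
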